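\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cL}{\mathscr L}
\newcommand{\cV}{\mathscr V}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem*{MainThm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}

\title[Squares of manifolds of Kummer type]{Squares of hyperk\"ahler manifolds of Kummer type and powers of K3 surfaces}
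\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\sigma)$ be a projective hyperk\"ahler manifold of generalized Kummer type, of dimension $2n$. We show that $X\times X$, with the form $\sigma_1-\sigma_2$, is related to the $2n$-th power of a K3 surface by a generically finite correspondence respecting the symplectic forms. In particular it is covered by Lagrangian subvarieties. There is no restriction on the dimension, the polarization or the Picard number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A projective hyperk\"ahler (HK) manifold is Lagrangian covered if a Lagrangian subvariety passes through its general point. O'Grady asked whether this is always the case (see \cite{Voi22b}). Voisin \cite{Voi22a} made the stronger conjecture that every projective HK manifold is \emph{surface decomposable}: up to a generically finite correspondence respecting the $2$-forms, it should be a product of surfaces.

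The search for Lagrangian coverings is one of the two motivations of Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS} for studying antisymplectic involutions. On a manifold of Picard number one, such involutions exist only for special polarizations. The square of any HK manifold $(X,\sigma)$, on the other hand, has one. It is the exchange of the factors, which is antisymplectic for the difference $\sigma_1-\sigma_2$ of the two pull-backs of $\sigma$. Its fixed locus is the diagonal, and the Lagrangian subvarieties of the square are the self-correspondences of $X$ which respect $\sigma$. In this paper we answer the questions of O'Grady and Voisin for this symplectic manifold, whenever $X$ is of $\Kum^n$-type, i.e., a deformation of the generalized Kummer variety $K_n(A)$ of an abelian surface.

\subsection{Motivating examples}

Following \cite{Voi04}, a \emph{symplectic K-correspondence} between two symplectic varieties is an irreducible subvariety of their product which is dominant and generically finite over both, and on which the two forms agree. Here are some examples.

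\begin{enumerate}[(a)]
\item An abelian surface is K-correspondent to its Kummer surface.
\item A smooth projective moduli space of stable sheaves of dimension $2k$ on a K3 surface $S$ is K-correspondent to $S^k$ \cite{OG13,Voi15,SYZ}.
\item By a theorem of Floccari \cite{Flo24}, a projective manifold of $\Kum^3$-type has a finite symplectic quotient birational to such a moduli space. This hyper-Kummer construction is developed further in \cite{FF26}.
\item Voisin \cite{Voi22a} found surface decompositions for several families with an explicit projective model, among them double EPW sextics and varieties of lines on cubic fourfolds.
\end{enumerate}

Example (c) depends on symplectic involutions with fixed loci of codimension $2$, and these are a low-dimensional phenomenon. We show that the relation with powers of K3 surfaces nevertheless persists in all dimensions, once one passes to the square.

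\subsection{Statement of the main result}

\begin{MainThm*}
Let $(X,\sigma)$ be a projective HK manifold of $\Kum^n$-type, $n\geq2$. There exist a projective K3 surface $(S,\sigma_S)$, a smooth projective variety $\Gamma$, and surjective generically finite morphisms
\[
X\times X\xleftarrow{\ (p_1,p_2)\ }\Gamma\xrightarrow{\ (q_1,\dots,q_{2n})\ }S^{2n}
\]
such that
\[
p_1^*\sigma-p_2^*\sigma=q_1^*\sigma_S+\dots+q_{2n}^*\sigma_S .
\]
\end{MainThm*}

Recall that a coisotropic subvariety is \emph{algebraically coisotropic} if the leaves of its characteristic foliation are algebraic. Transporting through $\Gamma$ the subvarieties $C_1\times\dots\times C_i\times S^{2n-i}$, where the $C_j$ are general very ample curves, we obtain the following.

\begin{coro}
For $1\leq i\leq 2n$, the symplectic manifold $(X\times X,\sigma_1-\sigma_2)$ is covered by algebraically coisotropic subvarieties of codimension $i$. In particular it is Lagrangian covered.
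\end{coro}

\subsection{Ideas from the proof}

Suppose first that $X$ parametrizes stable objects $E$ on an abelian surface, with Mukai vector $v$. The polarization is then a Mukai vector $w$ orthogonal to $v$. The pairs $(E,F)$ of classes $v,w$ with $\Ext^1(F,E)\neq0$ form the theta divisor of strange duality (see \cite{MO09}). Modulo translations, this is an ample divisor $\Theta$ in a product $X\times Y\times J$, where $J$ is an abelian fourfold. Taking the extension of $F$ by $E$ integrates the characteristic foliation of $\Theta$. We bound the degree of this map independently of the abelian surface, and so the whole configuration deforms with the polarized manifold $X$.

By moving alternately along the leaves of $\Theta$ and in the direction of $J$, we exhibit $X\times X$ as a symplectic reduction of a power of $J\times J$. The roles of $X$ and $J$ in this argument can be exchanged. Moreover $J$ depends, up to isogeny, only on the transcendental Hodge structure of $X$ with its form taken up to a scalar. Hence we may leave $J$ through a manifold of $\Kum^3$-type, where Example (c) provides the K3 surface.

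The Lagrangian nature of correspondences defined by extensions is familiar from the work of Nakajima \cite{Nak98} and Markman \cite{Mar01}, and holds in great generality \cite{BD21}. The use of Lagrangian correspondences to construct surface decompositions is due to Voisin \cite{Voi22a}. Abelian fourfolds were attached to manifolds of Kummer type by O'Grady \cite{OG21} and Markman \cite{Mar23}.

\subsection{What remains open}

We do not prove the conjectures of O'Grady and Voisin for $X$ itself. The decomposition above concerns the form $\sigma_1-\sigma_2$, and not $\sigma_1$ and $\sigma_2$ separately. The proof uses the factor $J$ in an essential way, and it does not apply to $\mathrm{K3}^{[n]}$-type.

\section{Surgery on Lagrangian correspondences}\label{sec:surgery}

This section contains the part of the argument which does not involve moduli spaces. All varieties are complex. A symplectic variety $(Y,\sigma_Y)$ is smooth, and it may be a point. We write $\ov Y$ for $(Y,-\sigma_Y)$ and we set
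\[
DY:=Y\times\ov Y .
\]
Note that $DY\cong\ov{DY}$. If $Y$ is smooth and projective with $h^{2,0}=1$, we denote by $T(Y)\subset H^2(Y,\QQ)$ its transcendental part, which is an irreducible Hodge structure.

We use the following standard fact of linear algebra. Let $C$ be a coisotropic submanifold of a symplectic manifold, with reduction $C\to R$, and let $L$ be a Lagrangian submanifold transverse to $C$. Then $L\cap C\to R$ is a Lagrangian immersion. We refer to this as \emph{transverse reduction}.

\subsection{Composing and cutting}

\begin{defi}
We write $Y\preceq Y'$ if $Y\times\ov{Y'}$ contains an irreducible Lagrangian subvariety which dominates $Y$.
\end{defi}

If $\dim Y=\dim Y'$, such a subvariety is a symplectic K-correspondence. Indeed the pull-back of $\sigma_{Y'}$ to it is generically nondegenerate, so it also dominates $Y'$.

\begin{lemm}\label{lem:compose}
Suppose that $\Lambda$ and $\Lambda'$ realize $Y\preceq Y'$ and $Y'\preceq Y''$. Let $U\subset Y'$ be the image of the open set where $\Lambda'\to Y'$ is smooth. If the image of $\Lambda$ in $Y'$ meets $U$, then $Y\preceq Y''$. If $Y'$ is an abelian variety, then $Y\preceq Y''$ in any case.
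\end{lemm}

\begin{proof}
A general point of $\Lambda$ lies over $U$. Above it there is a point where $\Lambda\times\Lambda'$ is transverse to $Y\times\Delta_{Y'}\times Y''$ and where $\Lambda\times_{Y'}\Lambda'\to\Lambda$ is smooth. Transverse reduction gives the first assertion. For the second, translate $\Lambda$ by a general point of $Y'$.
\end{proof}

\begin{lemm}\label{lem:cut}
Let $\dim Y=2k$, and suppose that $Y\preceq S_1\times\dots\times S_l$, where the $S_i$ are projective symplectic surfaces. Then $Y$ is K-correspondent to the product of $k$ of the $S_i$.
\end{lemm}

\begin{proof}
Let $\Lambda$ realize the relation. The general fiber of $\Lambda\to Y$ has dimension $l-k$. If $l>k$, one of the projections, say the one to $S_l$, has positive-dimensional image on this fiber. Let $C\subset S_l$ be a general very ample curve. Its preimage in $\Lambda$ has a component dominating $Y$. Along this component, $\Lambda$ is generically transverse to the coisotropic subvariety $Y\times S_1\times\dots\times S_{l-1}\times C$. Transverse reduction gives $Y\preceq S_1\times\dots\times S_{l-1}$, and we conclude by induction.
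\end{proof}

\subsection{Theta configurations}

\begin{defi}\label{def:conf}
A \emph{theta configuration} consists of:
\begin{enumerate}[(a)]
\item a product $W=W_1\times W_2\times W_3$ of projective symplectic varieties, at most one of which has $b_1\neq0$, with the form $\sigma_W=\sigma_1+\sigma_2+\sigma_3$;
\item an effective ample divisor $\Theta=\sum m_i\Theta_i$ on $W$;
\item a smooth projective variety $Q$ of dimension $\dim W-2$ with $H^0(Q,\Omega_Q^2)=\CC\sigma_Q$;
\item rational maps $\rho_i\colon\Theta_i\dra Q$ such that $\rho_i^*\sigma_Q=\sigma_W|_{\Theta_i}$.
\end{enumerate}
\end{defi}

The restriction of $\sigma_W$ to a divisor has rank $\dim W-2$. Hence each $\rho_i$ is dominant, $\sigma_Q$ is generically nondegenerate, and $\ker d\rho_i$ is generically the characteristic line of $\Theta_i$.

\begin{lemm}\label{lem:hodge}
There is a morphism of Hodge structures $T(Q)\to H^2(W,\QQ)$ which sends $\sigma_Q$ to $\sigma_W$.
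\end{lemm}

\begin{proof}
Pull back to resolutions of the graphs of the $\rho_i$, push forward to $W$, and add with multiplicities $m_i$. This gives a morphism $T(Q)\to H^4(W,\QQ)(1)$ sending $\sigma_Q$ to $\sigma_W\cdot[\Theta]$. Since $T(Q)$ is irreducible, its image lies in $H^2(W,\QQ)\cdot[\Theta]$. We conclude by the Hard Lefschetz Theorem.
\end{proof}

The next result is the key construction.

\begin{prop}\label{prop:chain}
Consider a theta configuration with $\dim W_3\geq4$, and let $\Theta_i$ be a component dominating $W_1\times W_2$. Then $DW_1\preceq(DW_3)^{l}$ for some $l$. If $\Theta_i$ also dominates $W_3$, the relation is realized by a subvariety which dominates each of the $2l$ factors $W_3$.
\end{prop}

A component dominating $W_1\times W_2$ always exists, because $\Theta$ is ample.

\begin{proof}
Write $\rho=\rho_i$, $\dim W_a=2n_a$ and $\dim Q=2N$. Let $\pi=(\pi_1,\pi_2)\colon\Theta_i\to W_1\times W_2$ be the projection. Choose a smooth dense open subset $\Theta^\circ\subset\Theta_i$ on which $\pi$ and $\rho$ are smooth morphisms, and such that $\sigma_Q$ is nondegenerate on $\rho(\Theta^\circ)$. For $t\in\Theta^\circ$ set
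\[
I_t:=d\rho(\ker d\pi_t)\subset T_{\rho(t)}Q .
\]

\emph{Step 1: a nonzero trace.} Let $H\subset W_3$ be a general very ample divisor. Let $\Theta_H$ be its preimage in a resolution of the graph of $\rho$; it is smooth of dimension $2N$. Let $\tau\in H^0(Q,\Omega_Q^2)$ be the trace of $\sigma_3$ under $\Theta_H\to Q$. Then
\begin{equation}\label{eq:trace}
\int_Q\tau\,\sigma_Q^{N-1}\ov\sigma_Q^{N}=\int_W\sigma_3\,\sigma_W^{N-1}\ov\sigma_W^{N}\,[\Theta_i]\,[H].
\end{equation}
By the assumption on $b_1$, we have $[\Theta_i]=h_1+h_2+h_3$ with $h_a\in H^{1,1}(W_a)$. The class $h_3$ is that of a nonzero effective divisor, because $\pi$ is dominant.

Since $N=n_1+n_2+n_3-1$ and $n_3\geq2$, the monomial $\sigma_1^{n_1}\sigma_2^{n_2}\sigma_3^{n_3-1}$ occurs with positive coefficient both in $\sigma_3\sigma_W^{N-1}$ and in $\sigma_W^N$. All the other nonzero monomials contain $\sigma_3^{n_3}$, and so they are killed by $[H]$. Thus \eqref{eq:trace} is a positive multiple of
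\[
\int_{W_3}(\sigma_3\ov\sigma_3)^{n_3-1}h_3\,[H].
\]
This is positive, because $\sigma_3$ has rank $2n_3-2$ on every divisor. Therefore $\tau$ is a nonzero multiple of $\sigma_Q$.

\emph{Step 2: for general $z\in Q$, the spaces $I_t$ with $t\in\Theta^\circ\cap\rho^{-1}(z)$ span $T_zQ$.} Let $\xi\in T_zQ$ be $\sigma_Q$-orthogonal to all of them. Fix such a $t$, and let $\tilde\xi\in T_t\Theta^\circ$ be a lift of $\xi$.

The space $\ker d\pi_t$ is a hyperplane in the tangent space of $W_3$, and the $W_3$-component of $\tilde\xi$ is $\sigma_3$-orthogonal to it. The same holds for a generator $\eta$ of $\ker d\rho_t$. The $W_3$-component of $\eta$ is nonzero, because $\sigma_W(\eta,\cdot)$ is an equation of $T_t\Theta^\circ$. After subtracting a multiple of $\eta$, we may therefore assume that $\tilde\xi$ has no $W_3$-component.

Since $z$ is general, the points of $\Theta_H$ over $z$ lie in $\Theta^\circ$, and $\Theta_H\to Q$ is \'etale at them. At each of these points the lift just constructed is tangent to $\Theta_H$ and lies in the kernel of $\sigma_3$. Hence $\tau(\xi,\cdot)=0$, and $\xi=0$ by Step~1.

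\emph{Step 3: chains.} Choose $t_0,t_1,\dots,t_k\in\Theta^\circ$ over a general point $z$, with $I_{t_1}+\dots+I_{t_k}=T_zQ$. Let $\mathscr C'\subset(\Theta^\circ)^{2k+2}$ be the scheme of tuples $(s_0,s_0',\dots,s_k,s_k')$ satisfying
\begin{gather*}
\pi(s_j)=\pi(s_j')\quad(1\leq j\leq k),\\
\rho(s_0)=\rho(s_1),\qquad\rho(s_j')=\rho(s_{j+1})\quad(1\leq j<k),\qquad\rho(s_k')=\rho(s_0').
\end{gather*}
It is an iterated fiber product of smooth morphisms, so these equations are transverse. It contains the point $o$ given by $s_j=s_j'=t_j$.

A tangent vector to $\mathscr C'$ at $o$ can be constructed as follows. We choose $\dot s_0$ arbitrarily, and we choose the differences $u_j=\dot s_j'-\dot s_j\in\ker d\pi_{t_j}$ arbitrarily for $1\leq j\leq k$. Then $\dot s_0'$ can be any lift of $d\rho(\dot s_0)+\sum_jd\rho(u_j)$. By the choice of the $t_j$, the map
\[
(s_0,s_0')\colon\mathscr C'\longrightarrow\Theta^\circ\times\Theta^\circ
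\]
is thus smooth at $o$. Hence the further equation $\pi_2(s_0)=\pi_2(s_0')$ is transverse at $o$. The resulting scheme has a unique component $\mathscr C$ through $o$, and $(\pi_1(s_0),\pi_1(s_0'))$ maps $\mathscr C$ dominantly to $W_1\times W_1$.

The graph of $\rho|_{\Theta^\circ}$ is Lagrangian in $W\times\ov Q$, where we restrict to the locus on which $\sigma_Q$ is symplectic. Regard $s_0,s_1',\dots,s_k'$ as points of this graph, and $s_0',s_1,\dots,s_k$ as points of the same graph in $\ov W\times Q$. Each of our equations then defines the diagonal in a product of two factors with opposite forms. The factors not involved in any equation form $DW_1\times(DW_3)^{k+1}$. By transverse reduction, the closure of the image of $\mathscr C$ in this product is Lagrangian.

Finally, near $o$ the variety $\mathscr C$ contains all the tuples with $s_j=s_j'$ for every $j$ and $\rho(s_0)=\dots=\rho(s_k)$. So each of the $2k+2$ projections $\mathscr C\to\Theta^\circ$ is dominant. This gives the last assertion.
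\end{proof}

\section{Theta divisors and manifolds of Kummer type}\label{sec:theta}

The goal of this section is to construct theta configurations. We fix a component of the moduli space of polarized manifolds $(X,\lambda)$ of $\Kum^n$-type, with $\lambda$ primitive of square $2d$, and we set $m:=n+1\geq3$.

\begin{prop}\label{prop:exist}
For $(X,\lambda)$ in a dense Zariski open subset of this component, there is a theta configuration on $X\times Y\times J$, where $Y$ is simply connected and $J$ is an abelian fourfold. If $m\nmid d$, we may moreover assume that some component of $\Theta$ dominates both $X$ and $Y\times J$.
\end{prop}

We construct the configuration on a Zariski dense subset in Section~\ref{ssec:special}, and we bound its degree in Section~\ref{ssec:bound}. \emph{Bounded} will always mean bounded in terms of $m$ and $d$.

\subsection{Review of moduli spaces on abelian surfaces}\label{ssec:review}

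Let $A$ be an abelian surface of Picard number one. The group $J_A:=A\times\widehat A$ acts on $\mathrm D^b(A)$ by translation and tensor product, and it preserves Bridgeland stability. Fix a stability condition, with central charge $\sZ$. For a Mukai vector $u$ with $u^2>0$, let $M(u)$ be the moduli space of semistable objects. Let $\alb\colon M(u)\to A\times\widehat A$ be the map given by the determinants of an object and of its Fourier--Mukai transform, and let $K(u)$ be a fiber. We denote by $\vartheta_u\colon u^\perp\to H^2(M(u),\ZZ)$ the Mukai homomorphism.

We use the following results; see \cite{Muk84,Yos01,MYY18,Yos16}, and \cite{KLS06,PR23} for non-primitive $u$. In (b)--(d) the stability condition is assumed generic with respect to $u$.

\begin{enumerate}[(a)]
\item A stable object of class $u$ has $u^2\geq0$, and such objects form a smooth symplectic space of dimension $u^2+2$. More generally, a family of objects over a smooth base defines a $2$-form on the base, by integrating $\mathrm{ch}_2$ against a fixed $2$-form on $A$. This form is additive in exact triangles. For a family of stable objects it is the pull-back of the symplectic form.

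\item The varieties $M(u)$ and $K(u)$ are normal and projective, $\dim K(u)=u^2-2$, and the strictly semistable locus has codimension at least $2$. A resolution of $K(u)$ has $h^{1,0}=0$, and it has $h^{2,0}=1$ if $u^2\geq4$. If $u$ is primitive, then $K(u)$ is a point, a K3 surface or a manifold of Kummer type, and the top self-intersection of $\vartheta_u(x)$ on it depends only on $u^2$ and $x^2$.

\item The map $\alb$ is additive in exact triangles, up to the choice of origins. We have $\alb(gE)=\alb(E)+a_u(g)$ for $g\in J_A$. Here $a_u$ is additive in $u$, and it is an isogeny whose kernel is killed by $u^2/2$. Thus $K(u)\times J_A\to M(u)$ is an \'etale Galois cover.

\item Suppose that $\sZ$ is the orthogonal projection onto a positive plane containing $u$, followed by an isometry of this plane with $\CC$. Let $x\neq0$ be an integral vector of the plane orthogonal to $u$. Then one of $\pm\vartheta_u(x)$ is the class of an ample line bundle $\ell_u$. If $\cG$ is a family of objects of class $u$ over a smooth projective curve $B$, set
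\[
\delta(\cG):=\sZ(Rp_{A*}\cG),\qquad\ell(\cG):=-\im\big(\delta(\cG)\,\ov{\sZ(u)}\big).
\]
When all the fibers are semistable, $\ell(\cG)$ equals $\deg\ell_u|_B$ up to a positive factor depending only on $u^2$ and $x^2$. This is the class of Bayer and Macr\`i \cite{BM14}.

\item Let $(X,\lambda)$ be a polarized HK manifold birational to $K_n(A)$. Then $(X,\lambda)\cong(K(v),\pm\vartheta_v(w))$, where $v=(1,0,-m)$, $w\in v^\perp$, and the stability condition is as in (d) for the plane $\langle v,w\rangle$ \cite{Yos16}.
\end{enumerate}

For $v=(1,0,-m)$, the isogeny $a_v$ has degree $m^4$. Write $w=(r,\xi,rm)$, so that $d=\xi^2/2-r^2m$. By Grothendieck--Riemann--Roch, the pull-back of $\vartheta_v(w)$ by an orbit map $J_A\to M(v)$ is, up to signs, $m\xi+\widehat\xi+rm\,c_1(\mathscr P)$. Here $\widehat\xi$ is the dual class on $\widehat A$ and $\mathscr P$ is the Poincar\'e bundle. Hence (see also \cite{MO09})
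\begin{equation}\label{eq:chi}
\chi(J_A,\vartheta_v(w))=\big(m\xi^2/2-r^2m^2\big)^2=m^2d^2 .
\end{equation}

\subsection{The configuration on a dense subset}\label{ssec:special}

We call $(X,\lambda)$ \emph{special} if $X$ is birational to $K_n(A)$ for some $A$ of Picard number one, and
\begin{equation}\label{eq:star}
(\lambda^\perp)^\vee\text{ contains no nonzero Hodge class of square}\geq-2(m+d).
\end{equation}
The manifolds birational to generalized Kummer varieties form a dense union of Noether--Lefschetz divisors in our component \cite{MP23}. Condition \eqref{eq:star} excludes only finitely many divisors. Thus special pairs are Zariski dense.

Let $(X,\lambda)$ be special, and take $v,w$ as in (e). Set $c:=v+w$, so that $c^2=2(m+d)$. After changing the sign of $w$ and rotating the stability condition, we may assume that
\[
\sZ(v)=\alpha:=\sqrt{2m},\qquad\sZ(w)=i\beta:=i\sqrt{2d},
\]
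and that the objects of $M(v)$ and $M(w)$ have phases $0$ and $1/2$.

Let $u$ be an algebraic Mukai vector with $u^2\geq0$ and $|\sZ(u)|\leq|\sZ(c)|$. Its component orthogonal to $\langle v,w\rangle$ lies in $(\lambda^\perp)^\vee$ and has square at least $-c^2$. By \eqref{eq:star}, we get
\begin{equation}\label{eq:plane}
u\in\QQ v+\QQ w .
\end{equation}
In particular the stability condition is generic with respect to $v$, $w$ and $w\pm v$.

For $E\in M(v)$ and $F\in M(w)$, stability and Serre duality show that $R\Hom(F,E)$ is concentrated in degrees $1$ and $2$. Its Euler characteristic is zero. Its determinant line bundle therefore has a canonical section, whose zero scheme
\[
\widetilde\Theta\subset M(v)\times M(w)
\]
is supported where $\Ext^1(F,E)\neq0$, or equivalently where $\Hom(E,F)\neq0$. It is invariant under the diagonal action of $J_A$.

\begin{lemm}\label{lem:stable}
The scheme $\widetilde\Theta$ is a divisor. For $(E,F)$ outside an invariant closed subset of codimension at least $2$ in $M(v)\times M(w)$, every nontrivial extension $E\to G\to F$ is stable, and so is the cone of every nonzero morphism $E\to F$. On each component of $\widetilde\Theta$, the assignment $(E,F)\mapsto G$ defines an equivariant rational map to $M(c)$ which respects the $2$-forms.
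\end{lemm}

\begin{proof}
Let $G$ be a nontrivial extension. Let $c_1,\dots,c_r$ be the classes of the stable factors of its Harder--Narasimhan factors. Their phases lie in $[0,1/2]$. A stable subobject of phase $1/2$ would map isomorphically to $F$ and split the extension. A stable quotient of phase $0$ would split it as well. So the phases lie in $(0,1/2)$, and by \eqref{eq:plane}
\[
c_j=x_jv+y_jw,\qquad x_j,y_j>0 .
\]

Suppose that $r\geq2$. Then $x_j,y_j<1$. The numbers $x_jv^2=(c_j,v)$ and $y_jw^2=(c_j,w)$ are integers, and therefore
\[
(c_j,c-c_j)=x_j(1-x_j)v^2+y_j(1-y_j)w^2\geq\Big(1-\frac1{v^2}\Big)+\Big(1-\frac1{w^2}\Big)>1 .
\]
The left-hand side is an integer, so it is at least $2$. Summing over $j$ we obtain
\begin{equation}\label{eq:rank}
\sum_j(c_j^2+2)\leq c^2 .
\end{equation}

Consider a family of nontrivial extensions over a smooth irreducible base $U$. After a dominant base change, the stable factors of $G$ form families over $U$. By additivity, the pull-back to $U$ of the symplectic form of $M(v)\times M(w)$ is the sum of the forms of these factors. Its rank is thus at most $c^2+2$. By \eqref{eq:rank}, it is at most $c^2$ if the general $G$ is not stable.

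Since $\dim M(v)\times M(w)=c^2+4$, the image of $U$ is not dense. In the second case it has codimension at least $2$. This proves that $\widetilde\Theta$ is a divisor, together with the assertion on extensions. The same argument, applied to the pair $(F,E[1])$, treats cones.

Over a dense open subset of a component of $\widetilde\Theta$, the spaces $\PP\Ext^1(F,E)$ form a projective bundle. Its image in $M(v)\times M(w)\times\ov{M(c)}$ is isotropic, hence of dimension at most $c^2+3=\dim\widetilde\Theta$. So for general $(E,F)$ the object $G$ does not depend on the extension class. This proves the last assertion.
\end{proof}

Next we remove the action of $J_A$. Let $J$ be the identity component of
\[
\{(g_1,g_2)\in J_A\times J_A\ :\ a_v(g_1)+a_w(g_2)=0\}.
\]
It is an abelian fourfold. It meets the diagonal in a subgroup of $\ker a_c$, so the difference map $J\to J_A$ is an isogeny of bounded degree. Set $Y:=K(w)$ and $W:=X\times Y\times J$. The map
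\begin{equation}\label{eq:cover}
W\times J_A\longrightarrow M(v)\times M(w),\qquad\big(E,F,(g_1,g_2),g\big)\longmapsto\big((g+g_1)E,(g+g_2)F\big),
\end{equation}
is a finite \'etale cover. It pulls $\widetilde\Theta$ back to $\Theta\times J_A$ for a divisor $\Theta\subset W$. Let $\sigma_W$ be the restriction to $W\times\{0\}$ of the pull-back of the symplectic form.

\begin{lemm}\label{lem:conf}
The divisor $\Theta\subset W$, together with a resolution $Q$ of $K(c)$, defines a theta configuration. The top self-intersection of $\Theta$ is bounded. If $m\nmid d$, some component of $\Theta$ dominates both $X$ and $Y\times J$.
\end{lemm}

\begin{proof}
By the definition of $J$, the point $\alb(G)$ is constant on $\Theta$. Lemma~\ref{lem:stable} thus gives rational maps $\rho_i\colon\Theta_i\dra K(c)$ respecting the $2$-forms, and $\dim K(c)=c^2-2=\dim W-2$. Since $X$ and $Y$ are simply connected, both $\sigma_W$ and $[\Theta]$ are sums of pull-backs from the three factors.

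The components of $[\Theta]$ are $\pm\vartheta_v(w)|_X$, $\pm\vartheta_w(v)|_Y$, and the pull-back of $\pm\vartheta_v(w)|_{J_A}$ by the difference map. They are effective, hence ample by (d). Their self-intersections are bounded by (b) and \eqref{eq:chi}.

Let us check that $\sigma_W$ is nondegenerate. Contracting the symplectic form of $W\times J_A$ with a constant vector field on $J_A$, and restricting to $W$, gives the pull-back of a $1$-form on $J$. The form on $K(c)\times J_A$ has no mixed term, because $h^{1,0}(Q)=0$. By equivariance our $1$-form vanishes on every component of $\Theta$. Since $\Theta$ restricts to an ample divisor on $J$, the $1$-form is zero. So $W$ and $J_A$ are orthogonal, and both are symplectic.

Finally, suppose that no component of $\Theta$ dominates both $X$ and $Y\times J$. Then each component is pulled back from $X$ or from $Y\times J$. Those of the first kind add up to the pull-back of a divisor $D\subset X$ of class $\lambda$. On the Galois cover $X\times J_A\times Y\times J_A$ of $M(v)\times M(w)$, the covering group permutes the components of the theta divisor which are pulled back from $X$. Hence $D$ is the restriction of a $J_A$-invariant divisor $\widetilde D\subset M(v)$.

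The class $\pm\vartheta_v(w)-[\widetilde D]$ vanishes on the simply connected fibers of $\alb$, so it is the pull-back of an integral class. A general orbit of $J_A$ is disjoint from $\widetilde D$. Therefore $\vartheta_v(w)|_{J_A}$ is a pull-back by $a_v$. By \eqref{eq:chi}, $m^4$ divides $m^2d^2$, and so $m\mid d$.
\end{proof}

\subsection{A degree bound}\label{ssec:bound}

The polarized varieties $(W,\Theta)$ have trivial canonical bundle and bounded volume, so they form a bounded family. We now bound the maps $\rho_i$. Since these are only rational maps, we need a variant of the positivity lemma of \cite{BM14}, obtained from Langton's method in the form of \cite{AP06}.

\begin{lemm}\label{lem:langton}
Let $\cE,\cF$ be families of objects of $M(v),M(w)$ over a smooth projective curve $B$. Let $\cG$ be either an extension of $\cF$ by $\cE$ or the cone of a morphism $\cE\to\cF$. Suppose that its general fiber is stable. Then there is a family $\cG'$ of semistable objects, isomorphic to $\cG$ over a dense open subset of $B$, such that
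\[
\ell(\cG)\geq\ell(\cG')\geq0 .
\]
\end{lemm}

\begin{proof}
The image of $\sZ$ is a lattice in $\CC$. So $\cG'$ exists by the valuative criterion \cite[Theorem~4.1.1]{AP06}, and $\ell(\cG')\geq0$ by (d).

All the fibers of $\cG$ and $\cG'$ have phases in a closed interval of length $1/2$. They therefore lie in a Noetherian heart $\mathscr A=\mathscr P((\phi,\phi+1])$, for a suitable $\phi$ of rational direction. Then $\cG$ and $\cG'$ are torsion-free objects of the heart induced by $\mathscr A$ on $A\times B$ \cite[Section~3]{AP06}.

Twisting $\cG'$ by a line bundle from $B$ does not change $\ell(\cG')$. After such a twist, the generic isomorphism extends to an injection $\cG'\to\cG$ with torsion cokernel $\mathscr T$. Let $t$ be a local parameter at a point $b\in B$. Each quotient $\ker(t^j|_{\mathscr T})/\ker(t^{j-1}|_{\mathscr T})$ embeds in $\ker(t|_{\mathscr T})$, which is a subobject of the semistable object $\cG'_b$. Its phase is thus at most that of $\cG'_b$, and its contribution to $\ell(\cG)-\ell(\cG')$ is nonnegative.
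\end{proof}

We define $\ell_c$ by means of the vector $x=dv-mw$.

\begin{lemm}\label{lem:degree}
Let $B$ be the normalization of a general curve in $\Theta_i$ cut out by a fixed very ample multiple of $\Theta$. Then the degree of $\ell_c$ on $\rho_i\colon B\to K(c)$ is bounded.
\end{lemm}

\begin{proof}
The genus $\gamma$ of $B$ and the number $\Theta\cdot B$ are bounded. By Tsen's theorem there are families $\cE,\cF$ over $B$ whose fibers at $(E,F,(g_1,g_2))$ are $E$ and $(g_2-g_1)F$. The number $\Theta\cdot B$ is the sum of the degrees of $\ell_v$ and $\ell_w$ on these two families. So $\ell(\cE)$ and $\ell(\cF)$ are bounded. Twisting $\cE$ by a line bundle of degree $e$ adds $e\sZ(v)$ to $\delta(\cE)$, and similarly for $\cF$. We may therefore assume that the complex numbers $\delta(\cE)$ and $\delta(\cF)$ are bounded.

Let $\mathscr H^1,\mathscr H^2$ be the cohomology sheaves of the relative $R\Hom$ from $\cF$ to $\cE$. The sheaves $\cV:=\mathscr H^1$ and $\cV':=(\mathscr H^2)^\vee$ are vector bundles of the same positive rank. By Serre duality, $\cV'$ is the relative $\Hom$ from $\cE$ to $\cF$. Since $\Theta\cdot B=\deg\mathscr H^2-\deg\mathscr H^1$, we have
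\begin{equation}\label{eq:deg}
\deg\cV\geq-\deg\cV'-\Theta\cdot B .
\end{equation}

A line subbundle $\cL\subset\cV$ defines an extension $\cG$ of $\cF\otimes\cL$ by $\cE$. A line subbundle $\cL'\subset\cV'$ defines a morphism $\cE\otimes\cL'\to\cF$, with cone $\mathscr C$. By Lemma~\ref{lem:stable} the general fibers of $\cG$ and $\mathscr C$ are stable. Their central charges are $\alpha+i\beta$ and $-\alpha+i\beta$, and additivity of $\delta$ gives
\[
\ell(\cG)=-\alpha\beta\deg\cL+O(1),\qquad\ell(\mathscr C)=-\alpha\beta\deg\cL'+O(1).
\]

By Lemma~\ref{lem:langton}, $\deg\cL'$ is bounded above for every $\cL'$. By Riemann--Roch, a bundle of slope $\mu$ on $B$ has a line subbundle of degree at least $\mu-\gamma$. So the slope of $\cV'$ is bounded above. By \eqref{eq:deg} the slope of $\cV$ is bounded below, and we can choose $\cL$ with degree bounded below.

For this choice $\ell(\cG)$ is bounded above. Lemma~\ref{lem:langton} then bounds the degree of $\ell_c$ on the induced map $B\to M(c)$. This map is the composition of $(\rho_i,-g_1)\colon B\to K(c)\times J_A$ with the covering map. The pull-back of $\ell_c$ to $K(c)\times J_A$ is a sum of pull-backs of ample classes from the two factors, and the lemma follows.
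\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
The normal variety $K(c)$ has trivial canonical sheaf. By the theorem of Angehrn and Siu (see \cite[Section~5]{Kol97}), a bounded multiple of $\ell_c$ maps it birationally onto its image. By Lemma~\ref{lem:degree}, the composition of this map with $\rho_i$ is given by a linear system of bounded degree on $\Theta_i$. Thus these linear systems have bounded dimension, and the graphs of the maps form a bounded family.

It follows that the configurations of Lemma~\ref{lem:conf}, for all special $(X,\lambda)$, occur in a family of finite type of tuples
\[
(X,\lambda,Y,J,\sigma_W,\Theta,(\rho_i)).
\]
Stratify the base so that the graphs and the images of the $\rho_i$ admit simultaneous resolutions. The conditions of Definition~\ref{def:conf} are then constructible, and so is the condition on a component of $\Theta$. The locus where they hold has constructible image in the moduli space. This image contains the Zariski dense set of special pairs, and therefore a dense open subset.
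\end{proof}

\section{Proof of the Main Theorem}

We first treat very general polarized manifolds, by comparing the abelian fourfolds attached to two different dimensions. We then specialize.

\subsection{Comparison of abelian fourfolds}

\begin{lemm}\label{lem:KS}
Let $T$ be a polarized rational Hodge structure with Hodge numbers $(1,4,1)$ and Hodge group $\mathrm{SO}(T)$, and let $\sigma$ span $T^{2,0}$. Let $J,J'$ be abelian fourfolds with Hodge embeddings of $T$ in $H^2(J,\QQ)$ and $H^2(J',\QQ)$, sending $\sigma$ to symplectic forms $\sigma_J$ and $\sigma_{J'}$. Then $DJ\preceq DJ'$.
\end{lemm}

\begin{proof}
We use the universal property of the Kuga--Satake construction \cite{vGV16}. It says that if a Hodge structure of K3 type, of rank at least $5$ and with full Hodge group, embeds in the second cohomology of an abelian variety, then the latter has a simple isogeny factor in common with the Kuga--Satake variety.

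Since $T$ has signature $(2,4)$, the center $K$ of its even Clifford algebra is an imaginary quadratic field. So the Kuga--Satake variety is isotypic, and the first cohomology of its simple factor contains both half-spin representations $H_\pm$, each of dimension $4$. Hence $J$ and $J'$ are both isogenous to this factor. We may assume that $J=J'$, with $H^1(J,\CC)=H_+\oplus H_-$ and $\End(J)_\QQ=K$.

We have $\bigwedge^2H_\pm\cong T_\CC$, while $H_+\otimes H_-$ contains no copy of $T_\CC$. So the space of Hodge morphisms $T\to H^2(J,\QQ)$ has dimension $2$, and these morphisms take values in forms for which $K$ is self-adjoint. The rule $\omega\mapsto\omega(\kappa\,\cdot,\cdot)$ makes this space into a line over $K$. Therefore $\sigma_{J'}=\sigma_J(\kappa\,\cdot,\cdot)$ for some $\kappa\in K^*$.

Write points of $J\times J$, up to isogeny, as $(s+t,s-t)$. In these coordinates the form of $DJ$ is
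\[
\big((s,t),(s',t')\big)\longmapsto2\sigma_J(s,t')+2\sigma_J(t,s').
\]
The quasi-isogeny $(s,t)\mapsto(\kappa s,t)$ pulls it back to the form of $DJ'$. Its graph is the required correspondence.
\end{proof}

\subsection{The very general case}

\begin{proof}[Proof of the Main Theorem for very general $(X,\lambda)$]
Let $\lambda^2=2d$ and $m=n+1$. By Witt's theorem,
\[
T(X)=\lambda^\perp_\QQ\cong\big(U^{2}\oplus\langle-2m\rangle\oplus\langle-2d\rangle\big)_\QQ .
\]
Let $d'$ be the square-free part of $md$. After multiplying the form by $m$, this space becomes isometric to
\[
\big(U^2\oplus\langle-8\rangle\oplus\langle-2d'\rangle\big)_\QQ .
\]
This is the orthogonal complement of a primitive class $\lambda'$ of square $2d'$ in the lattice of $\Kum^3$-type. The two period domains are thereby identified. By surjectivity of the period map, there is a very general polarized manifold $(X',\lambda')$ of $\Kum^3$-type with $T(X')\cong T(X)$ as Hodge structures.

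Apply Proposition~\ref{prop:exist} to both manifolds. We get theta configurations on $X\times Y\times J$ and on $X'\times Y'\times J'$. Rescale their forms so that the form on $X$ is $\sigma$, and so that it corresponds to the form on $X'$. By Lemma~\ref{lem:hodge}, the hypotheses of Lemma~\ref{lem:KS} hold for $J$ and $J'$.

We apply Proposition~\ref{prop:chain} twice, with $(W_1,W_3)=(X,J)$ and with $(W_1,W_3)=(J',X')$. Together with Lemma~\ref{lem:KS}, this gives
\begin{equation}\label{eq:chain}
DX\preceq(DJ)^k,\qquad DJ\preceq DJ',\qquad DJ'\preceq(DX')^l .
\end{equation}
Since $4\nmid d'$, we may assume that the subvariety realizing the last relation dominates each factor $X'$.

By \cite{Flo24}, the quotient of $X'$ by a group $(\ZZ/2)^5$ of symplectic automorphisms is birational to a smooth projective moduli space $M$ of stable sheaves on a projective K3 surface $S$. By \cite{SYZ}, extending \cite{OG13,Voi15}, the second Chern class of every sheaf in $M$ is rationally equivalent to an effective cycle of degree $3$ plus a multiple of the Beauville--Voisin class. By Mumford's theorem, a component of the resulting incidence correspondence is a symplectic K-correspondence between $M$ and $S^3$, for a suitable form $\sigma_S$; see \cite[Proposition~1.3]{OG13}. Hence $X'\preceq S^3$.

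Lemma~\ref{lem:compose} now gives $DJ'\preceq(DS)^{3l}$. The intermediate varieties in the remaining relations of \eqref{eq:chain} are abelian, so the same lemma gives
\[
DX\preceq(DS)^{3kl}.
\]
The surface $S$ has Picard number $16$, and so it has an elliptic fibration with a section \cite[Chapter~14]{Huy16}. Fiberwise inversion is an antisymplectic involution, which identifies $\ov S$ with $S$. By Lemma~\ref{lem:cut}, $DX$ is K-correspondent to $S^{2n}$. We take for $\Gamma$ a resolution of the correspondence.
\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of the Main Theorem, general case]
Choose a primitive polarization on $X$. There is a smooth projective family $(X_t,\sigma_t)$ over a smooth curve, with $(X_0,\sigma_0)=(X,\sigma)$, such that the previous case applies to all but countably many fibers. The pairs formed by a polarized K3 surface and a correspondence are parametrized by countably many varieties. So, after a finite base change, over a punctured neighborhood of $0$ we have a smooth projective family of K3 surfaces $S_t$ and a flat family of symplectic K-correspondences
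\[
\Gamma_t\subset X_t\times X_t\times S_t^{2n}.
\]

The class of $\Gamma_t$ induces a morphism of variations of Hodge structure $H^2(S_t,\QQ)\to H^2(X_t\times X_t,\QQ)$ which is nonzero on $H^{2,0}$. Its kernel is of type $(1,1)$, and so it has finite monodromy. Its image has trivial monodromy around $0$. By semisimplicity, the monodromy of $H^2(S_t,\QQ)$ around $0$ is finite. By \cite{Kul77,PP81}, after a further base change the family $S_t$ extends to a smooth proper family of K3 surfaces over a disc. The surface $S_0$ carries a line bundle of positive square, and so it is projective.

The form on $S_t^{2n}$ is the image of the form on $DX_t$ under a fixed rational multiple of $[\Gamma_t]_*$. Hence $\sigma_{S_t}$ converges to a holomorphic $2$-form $\sigma_{S_0}$. Set
\[
\omega_t:=p_1^*\sigma_t-p_2^*\sigma_t-\sum_iq_i^*\sigma_{S_t}.
\]
We have $[\Gamma_t]\cdot[\omega_t]=0$ for $t\neq0$.

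The $\Gamma_t$ have constant cohomology class, hence bounded volume. By Bishop's theorem a subsequence converges to an effective cycle $\Gamma_0$ of the same class, and $[\Gamma_0]\cdot[\omega_0]=0$. For a K\"ahler form $\kappa$ we get
\[
\int_{\Gamma_0}\omega_0\wedge\ov\omega_0\wedge\kappa^{4n-2}=0 .
\]
The integrand is nonnegative, so $\omega_0$ vanishes on every component of $\Gamma_0$.

The degree of $\Gamma_0$ over $X\times X$ equals that of $\Gamma_t$, so some component dominates $X\times X$. On this component the form $\sum_iq_i^*\sigma_{S_0}=p_1^*\sigma-p_2^*\sigma$ is generically nondegenerate. Thus $\sigma_{S_0}\neq0$, and the component is also dominant and generically finite over $S_0^{2n}$. A resolution of it is the required variety $\Gamma$.
\end{proof}

\end{document}
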